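\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\tU}{\widetilde U}

\title{Fixed planes, slider joints, and nongeneric pins\\ in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that the rank of a pinned bar-joint framework in $\R^3$ with generic free joints does not depend on where the pins are, provided that no three pins are collinear. The pins may all be coplanar, and they may lie at infinity.

Together with the recent solution of the generic problem, this gives a combinatorial characterization, and a deterministic polynomial time test, for the rigidity of spatial frameworks constrained by fixed planes or sliders with prescribed normals, any three of which are linearly independent. The planar results are due to Servatius, Shai and Whiteley and to Eftekhari et al.
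\end{abstract}

\section{Introduction}
Combinatorial rigidity theory usually assumes that a framework is generic. The supports of a structure rarely satisfy this assumption. They stand on a flat floor, or they slide along walls whose directions were chosen in advance. It is therefore natural to ask how much of their geometry affects rigidity.

In the plane the answer is known. Servatius, Shai and Whiteley \cite[Theorem 4]{SSW} showed that the pins of a framework need not be generic; see also \cite{KT}, and \cite{ST} for generic sliders. Eftekhari, Jackson, Nixon, Schulze, Tanigawa and Whiteley \cite{E} showed that a hyperplane behaves like a joint at infinity, and used this to characterize rigidity for point-line frameworks whose lines are fixed and have arbitrary normals \cite[Theorem 4.1]{E}.

In three dimensions even the generic problem was open until recently. Clinch, Jackson and Tanigawa \cite{CJT1,CJT2} determined the rank function of the maximal abstract $3$-rigidity matroid, and \cite{G} proves Graver's conjecture that this is the generic rigidity matroid. A deterministic polynomial time algorithm is given in \cite{Alg}. These theorems cover generic pins, as in \cite{SSlW}, and generic sliders, which had been treated under extra hypotheses in \cite{CGJN,JNT}. They give only an upper bound on the rank when the pins are in special position. In particular they do not cover fixed planes which are shared by several joints, since planes correspond to coplanar pins.

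In this paper we solve the spatial problem for all pin positions with no collinear triple. Let $G=(V_P\cup V_L,E_{PP}\cup E_{PL})$ be a graph in which $i\in V_P$ represents a point $p_i\in\R^3$ and $j\in V_L$ represents a fixed plane with normal $a_j$. The edges prescribe distances, and the infinitesimal motions are the solutions of
\begin{equation}\label{eq:sys}
\langle p_i-p_j,\dot p_i-\dot p_j\rangle=0\quad(ij\in E_{PP}),\qquad
\langle \dot p_i,a_j\rangle=0\quad(ij\in E_{PL}).
\end{equation}
The framework is \emph{infinitesimally fixed-plane rigid} if the only solution is zero. A slider which confines a joint to a plane is an edge of $E_{PL}$ of length zero. We obtain the following results.
\begin{itemize}
\item Pins with no three collinear always give the generic rank (Theorem~\ref{thm:main}).
\item If any three normals are linearly independent, then fixed-plane rigidity is determined by a count and can be tested in polynomial time (Corollary~\ref{cor:planes}).
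\item One rigid body in an otherwise generic framework may have any non-planar shape with no three joints collinear, without changing the rank (Corollary~\ref{cor:body}).
\end{itemize}

The hypotheses cannot simply be dropped. A joint attached to three collinear pins can rotate. Coplanarity also matters for joints which are not pinned: $K_{4,6}$ is generically rigid, but is infinitesimally flexible when its small side is coplanar \cite{BR}.

We use only the statement of the theorem in \cite{G}. Our induction removes vertices of degree at most five, as in \cite{TW,CJT1}. Its main step uses the liftings of scene analysis \cite{Wsc} to deform a framework without changing its stresses.

\section{Pins, sliders and fixed planes}
In this section we put the three models into a common form and state our results.

\subsection{Homogeneous coordinates}
A \emph{pinned graph} $G$ has a set $V$ of \emph{free vertices} and a set $\Pi$ of \emph{pins}. We regard every pair of pins as an edge. Each vertex $v$ has a nonzero position $P_v\in W=\R^4$. A \emph{velocity} at $v$ is a linear form $U_v\in W^*$ with $U_v(P_v)=0$, and pins have velocity zero. The \emph{strain} of a pair is
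\[ s_{vw}=U_v(P_w)+U_w(P_v). \]
A \emph{motion} is an assignment of velocities with zero strain on every edge. We write $M(G)$ for the space of motions and call $r(G)=3|V|-\dim M(G)$ the \emph{rank}. It is unchanged by rescaling positions or applying an invertible linear map to them.

For a Euclidean joint put $P_i=(p_i,1)$ and $U_i(x,x_4)=\langle\dot p_i,x-x_4p_i\rangle$, and for a fixed plane put $P_j=(a_j,0)$. The equations $s_{ij}=0$ then become (\ref{eq:sys}). This is the correspondence of \cite[Sections 2 and 4.1]{E}.

\subsection{Combinatorial characterization in 3-space}
Let $r_3$ be the rank function of the generic $3$-dimensional rigidity matroid.

\begin{theorem}\label{thm:main}
Let $G$ be a pinned graph with $|\Pi|\ge3$. Fix positions for the pins such that any three are linearly independent, and place the free vertices generically over these positions. Then
\[ r(G)=r_3(G)-(3|\Pi|-6). \]
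Equivalently, the rank is the same as for generic pins.
\end{theorem}

A sequence $C_1,\dots,C_t$ of edge sets of copies of $K_5$ is \emph{proper} if no $C_i$ is contained in the union of its predecessors. By \cite{CJT2} and \cite{G}, $r_3(E)$ is the minimum of $|E\cup C_1\cup\dots\cup C_t|-t$ over all proper sequences. Theorem~\ref{thm:main} therefore gives the following.

\begin{corollary}\label{cor:planes}
Let $G=(V_P\cup V_L,E)$ have $|V_L|\ge3$, and prescribe normals $a_j$, any three of which are linearly independent. Let $G^+=(V_P\cup V_L,E^+)$ be obtained by making $V_L$ a clique. Then the following are equivalent.
\begin{itemize}
\item[(a)] $G$ has an infinitesimally fixed-plane rigid realization with these normals.
\item[(b)] $G^+$ is generically rigid in $\R^3$.
\item[(c)] $|E^+\cup C_1\cup\dots\cup C_t|-t\ge3|V_P|+3|V_L|-6$ for every proper sequence on $V_P\cup V_L$, including the empty one.
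\end{itemize}
By \cite{Alg}, these conditions can be tested in deterministic polynomial time.
\end{corollary}

For example, let two points $u,v$ be joined to all the vertices of a triangle and to each of three planes. There are $15=3|V_P|$ constraints. The two copies of $K_5$ through $uv$ give $19-2<18$ in (c), so no realization is rigid.

A non-planar complete framework is infinitesimally rigid, and so may be pinned. This gives a second consequence.

\begin{corollary}\label{cor:body}
Let $X$ be a clique in a graph $G$. Place $X$ in $\R^3$ so that it is not coplanar and has no collinear triple, and place the other vertices generically. Then the rigidity matrix has rank $r_3(G)$.
\end{corollary}

Section~\ref{sec:tools} collects the tools for the proof of Theorem~\ref{thm:main}, which is given in Section~\ref{sec:proof}.

\section{Closed graphs}\label{sec:tools}
We fix the pins. By adding unused ones, we may assume that there are at least five and that they span $W$. The coordinates of the free vertices are independent indeterminates over $\R$, and we work over the algebraic closure $\K$ of the field they generate. The \emph{size} of a graph is $|V|$. Four positions are independent unless all four are pins. Up to ten positions, at most four of them pins, impose independent conditions on quadrics.

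The \emph{closure} $\cl(G)$ consists of all pairs whose strain vanishes on $M(G)$. Induced subgraphs of closed graphs are closed. A \emph{stress} is a linear relation among the strains of the edges which meet $V$. A \emph{bridge} is such an edge which occurs in no stress. The \emph{drop} of a free vertex in a closed graph $F$ is $\delta(v)=r(F)-r(F-v)$.

On a clique with at least three vertices, each motion has the form $U_v=\Theta(P_v,\cdot)$ for a unique skew form $\Theta$. The velocities \emph{relative to} this clique are $U_v-\Theta(P_v,\cdot)$. A triangle \emph{turns about a pin line} if there are two pins whose velocities relative to it are always zero.

In Sections~\ref{sec:bodies} and \ref{sec:affine}, $F$ is a closed graph and Theorem~\ref{thm:main} is assumed for graphs of its size. Thus $F$ is closed in the generic rigidity matroid.

\subsection{Bodies and liftings}\label{sec:bodies}
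A \emph{body} is a maximal clique with at least five vertices. By \cite{CJT2} and \cite{G}, two bodies share at most two vertices, the set $E_0$ of edges in no body consists of bridges, and
\begin{equation}\label{eq:dress}
r_3(F)=|E_0|+\sum_B(3|B|-6)-\sum_{e\notin E_0}(h_e-1),
\end{equation}
where $B$ runs over the bodies and $h_e$ counts the bodies containing $e$.

\begin{lemma}\label{lem:drop}
Let a free vertex $v$ lie in $h$ bodies and on $\beta$ edges of $E_0$. Then $\delta(v)=\beta$ if $h=0$, $\delta(v)=\beta+3$ if $h=1$, $\delta(v)\ge\beta+5$ if $h=2$, and $\delta(v)\ge\beta+7$ if $h\ge3$.
\end{lemma}
\begin{proof}
Applying (\ref{eq:dress}) to $F$ and $F-v$ gives $\delta(v)=\beta+3h-\eta$, where $\eta$ is the sum of $h_e-1$ over the edges $e\notin E_0$ at $v$; see \cite[Lemma 3.1]{JJV}. Suppose that $h\ge2$. By coning \cite{Wc}, the graph induced on the neighbours of $v$ is closed in the planar rigidity matroid, and the sets $B-v$ are maximal cliques in it. Their union has planar rank $\sum(2|B-v|-3)$ by \cite{LY}. It is not rigid and has $\sum|B-v|-\eta$ vertices. Hence $2\eta\le3h-4$.
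\end{proof}

The next proof uses the random ordering method of \cite{V,JJV}.

\begin{lemma}\label{lem:simp}
If some body contains a free vertex, then some free vertex lies in exactly one body. Every stress is a sum of stresses supported on bodies.
\end{lemma}
\begin{proof}
Delete the free vertices which lie in no body, and suppose that each remaining one lies in two. For each free $v$ choose four other vertices in each of two bodies at $v$, including the common one if it exists. Keep seven of the chosen vertices. A body at $v$ contains at most four of the seven, and at most two bodies contain four.

Order all the vertices at random. Let $i$ of the seven precede $v$, so that $i$ is uniform on $\{0,\dots,7\}$. Consider the drop of $v$ in the graph induced by $v$, its predecessors and the pins. By Lemma~\ref{lem:drop} it is at least $\min(i,5)$, except that it may be one less for at most two of the $35$ subsets with $i=4$ and six of the $21$ subsets with $i=5$. Its expectation is at least $(25-\frac2{35}-\frac6{21})/8>3$. These drops sum to $r(F)\le3|V|$, a contradiction.

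For the second statement, let $v$ lie in just one body $B$. Subtracting a stress on $B$ leaves at most three nonzero coefficients at $v$, and hence none. Now use induction on $F-v$.
\end{proof}

A \emph{lifting} of $F$ is a function $f$ on the vertices which is zero on the pins and agrees on each body with a linear function of position. A \emph{quintuple} is a set $N$ of five vertices with at most three pins. Its positions satisfy a unique relation $\sum_{j\in N}\alpha_jP_j=0$ up to scale, and every $\alpha_j$ is nonzero.

\begin{lemma}\label{lem:lift}
If a quintuple $N$ is not a clique, then $\sum\alpha_jf_j\ne0$ for some lifting $f$.
\end{lemma}
\begin{proof}
Otherwise take a minimal induced subgraph $H$ containing $N\cup\Pi$ all of whose liftings are linear on $N$. Some body of $H$ contains a free vertex, so some free $v$ lies in just one body $B$. Every lifting $f$ of $H-v$ is given on $B-v$ by a linear form $f_B$, and so extends to $H$. By minimality $v\in N$. If $f_N$ is the linear form which agrees with $f$ on $N-v$, then $f_B(P_v)=f_N(P_v)$. Since $P_v$ is generic over $H-v$, we have $f_B=f_N$. Thus all liftings of $H$ are linear on $B\cup N$.

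For any motion of $F$ and any $x\in W$, the function $w\mapsto U_w(x)$ is a lifting of $H$. Hence $N$ moves rigidly with $B$, and is a clique.
\end{proof}

\subsection{Affine quintuples}\label{sec:affine}
A motion is \emph{affine} on a quintuple $N$ if $\sum\alpha_jU_j=0$. Equivalently, $U_j=A(P_j,\cdot)$ on $N$ for a bilinear form $A$. The quadric $S(x)=A(x,x)$ then passes through $N$, and the strains on $N$ are the values of its polar form. So they all vanish exactly when $S=0$. For any vertex $y$ put $\tU_y=U_y+A(\cdot,P_y)$. Then
\begin{equation}\label{eq:tilde}
\tU_y(P_j)=s_{yj}\quad(j\in N),\qquad \tU_y(P_y)=S(P_y).
\end{equation}
We call $N$ \emph{affine} if every motion is affine on it. A \emph{block} is a copy of $K_{5,4}$ in $F$ whose \emph{large side} is a quintuple which is not a clique. The following calculation goes back to \cite{BR}.

\begin{lemma}\label{lem:block}
Let a quintuple $N$ not be a clique, and let each of four vertices, forming a set $B$, be adjacent to all vertices of $N$ other than itself. Then $B\cap N=\emptyset$, neither set induces an edge, and so each contains at most one pin. Moreover $N$ is affine, $U_b=-A(\cdot,P_b)$ for $b\in B$, and $S$ is a multiple of the smooth quadric through the nine points.
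\end{lemma}
\begin{proof}
For the statements about adjacency we may take the pins to be generic. Define $A$ by $U_b=-A(\cdot,P_b)$ for $b\in B$. The edges give $U_j=A(P_j,\cdot)$ on $N$, and $S$ vanishes on $N\cup B$. If $|N\cap B|=i\ge1$, then $S$ is singular at $i$ points and passes through $9-2i$ more, so $S=0$. An edge inside $N$ or $B$ would put the line through two of nine generic points on $S$, which again gives $S=0$. Both conclusions make $N$ a clique. There are now at most two pins among the nine points, so the same calculation applies to the given positions.
\end{proof}

\subsection{Removing a vertex}\label{sec:remove}
Let $y$ be free and put $M=M(G-y)$. Let $N$ be a set of at least four neighbours of $y$ with at most three pins. For $z\in\mathbb P(W)$, let $M_z$ consist of the motions in $M$ which extend to a vertex at $z$ joined to $N$. Let $c$ be its codimension for generic $z$, and let $\D$ be the Zariski closure of the union of the generic $M_z$. This is an irreducible cone. A closed condition which holds on $M_{P_y}$ and does not involve $P_y$ holds on $\D$.

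For generic $u\in M_{P_y}$, the \emph{fibre} is the component through $P_y$ of $\{z:u\in M_z\}$. Counting the dimension of the set of pairs $(z,u)$ shows that
\begin{equation}\label{eq:fibre}
\dim(\text{fibre})=3-c+\operatorname{codim}\D.
\end{equation}
Put $q_u(\lambda)=\sum_{i<j}\lambda_i\lambda_js_{ij}$, the sum being over pairs in $N$. Solving the equations for $U_y$ shows that $u\in M_z$ if and only if $q_u(\lambda)=0$ whenever $\sum\lambda_jP_j=z$.

In a closed graph we always take $N$ to be the ends of $\delta(y)$ edges at $y$ which are independent modulo $F-y$. Then $N$ contains no $4$-clique. If $\delta(y)\le3$, every motion in $M$ extends to $F$. Otherwise $c=\delta(y)-3$, and $M(F)$ restricts to $M_{P_y}$. If $\delta(y)=4$ then $\D=M$, since otherwise (\ref{eq:fibre}) would give $q_u=0$ on $\D$ and make $N$ a clique.

\begin{lemma}\label{lem:five}
Let $|N|=5$ and $q_u\ne0$, and let the fibre have dimension at least two. Then it is a surface, and one of the following holds.
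\begin{itemize}
\item[(a)] $u$ is affine on $N$, and the fibre is the irreducible quadric $S=0$.
\item[(b)] $N=\{a,b,c,d,e\}$, the pairs $ab,cd,ce,de$ have zero strain, and the fibre is a plane $m=0$. Relative to $cde$, both $U_a$ and $U_b$ are nonzero multiples of $m$.
\item[(c)] All strains vanish on four vertices of $N$.
\end{itemize}
\end{lemma}
\begin{proof}
The form $q_u$ vanishes on the preimage of the fibre under $\lambda\mapsto\sum\lambda_jP_j$, so the fibre is a plane or an irreducible quadric. In the second case $q_u$ is invariant under adding $\alpha$ to $\lambda$, which is (a). In the first, $q_u=m(\sum\lambda_jP_j)\,m'(\lambda)$. Since $q_u$ has no square terms, the two factors have disjoint supports. The plane contains $P_y$, and hence at most two points of $N$. So the support of $m'$ has one element, giving (c), or two, giving (b).
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

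\subsection{Three obstructions}
An \emph{obstruction} in a closed graph is a set $T$ of one of the following types.
\begin{description}
\item[Type I.] $T$ is an affine quintuple which is not a clique and has fewer than four common neighbours.
\item[Type II.] $T=\{a,b,c,d,e\}$, where $ab$ is an edge and $cde$ is a triangle. For a generic motion, the velocities of $a$ and $b$ relative to $cde$ are nonzero and parallel. We exclude the case in which $a,b$ are pins and $cde$ turns about a pin line.
\item[Type III.] $T=\{a,b,d,e\}$. For some $\rho\ne0$, all motions satisfy $s_{ad}=\rho s_{bd}$ and $s_{ae}=\rho s_{be}$, and $s_{bd},s_{be}$ are linearly independent on the space of motions. We exclude the case in which $a,b$ are pins, $\rho\in\R$ and $de$ is not an edge.
\end{description}
An obstruction of Type II is necessarily a quintuple.

\begin{theorem}\label{thm:obs}
No closed graph has an obstruction.
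\end{theorem}

We prove Theorems~\ref{thm:main} and \ref{thm:obs} together by induction on the size $n$. At each size we prove Theorem~\ref{thm:main} and then exclude Types I, II and III in turn. The induction is run twice. The \emph{first run} concerns graphs with no edges between $V$ and $\Pi$, and obstructions inside $V$. Our constructions stay in this class, and Theorem~\ref{thm:main} is trivial for it. The second run concerns all graphs, and uses the result of the first for all sizes.

\begin{lemma}
Theorem~\ref{thm:main} holds for size $n$.
\end{lemma}
\begin{proof}
Otherwise there is a circuit $G$ of size $n$ which is independent for generic pins. It has at most $3n$ edges meeting $V$, and one of them meets a pin. So some free vertex $y$ has degree four or five. Let $N$ be its set of neighbours. The graph $H=\cl(G-y)$ is the same for the given pins as for generic ones.

Generic independence implies that $N$ has at most three pins and contains no $4$-clique of $H$. If $|N|=4$, dependence gives $M_z=M$ and makes $N$ a clique. So $|N|=5$ and $c\le1$. The strains on $N$ have rank at least two on $M$. Indeed, otherwise one extra edge would make $N$ a clique, and $G$ would have generic rank at most $r(H)+4$.

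Thus $q_u\ne0$ for generic $u\in M_{P_y}$. By (\ref{eq:fibre}) and Lemma~\ref{lem:five}, $\D=M$ and case (a) or (b) holds. A block, or a triangle turning about a pin line in the excluded case of Type II, allows strains of rank only one on $N$. So $N$ is an obstruction of Type I or II in $H$, a contradiction.
\end{proof}

From now on $T$ is an obstruction in a closed graph $F$ of size $n$. Let $E_T$ consist of all pairs in $T$ for Types I and II, and of $ad,ae,bd,be$ for Type III. The strains on $E_T$ satisfy a closed condition $\Z$. For Type I it is $\sum_i\alpha_is_{ij}=0$ for all $j\in T$. For Type II it says that four strains vanish and the two relative velocities are dependent. For Type III it is $s_{ad}s_{be}=s_{ae}s_{bd}$.

If $y\notin T$ is free and $\Z$ holds on $M(F-y)$, then $T$ is an obstruction in $F-y$. For Type III this is because a linear space of singular $2\times2$ matrices has dimension at most two. Hence
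\begin{equation}\label{eq:Z}
\Z\text{ holds on }\D\text{ but not on }M(F-y),\text{ for every free }y\notin T.
\end{equation}
Here $\D=M(F-y)$ if $\delta(y)\le3$.

\subsection{Vertices of small drop}

\begin{lemma}\label{lem:small}
Let $y\notin T$ be free with $\delta(y)\le5$, and put $M=M(F-y)$.
\begin{itemize}
\item[(i)] The vertex $y$ has exactly five neighbours, and its edges are bridges. Its neighbourhood $N$ is an affine quintuple with no triangle, and has fewer than four common neighbours in $F-y$.
\item[(ii)] $\D$ is a hyperplane $\ell=0$ of $M$, and consists of the motions which are affine on $N$. The strains on $N$ have rank at least two on $\D$.
\item[(iii)] On $M$, the strains on $N$ are linear functions of the strains on $E_T$.
\end{itemize}
\end{lemma}
\begin{proof}
By (\ref{eq:Z}), $\D\ne M$. Section~\ref{sec:remove} now shows that $\delta(y)=5$, that $\D$ is a hypersurface, and that case (a) or (b) of Lemma~\ref{lem:five} holds.

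Suppose that (b) holds. Then $ab$ is an edge and $cde$ is a triangle. Let $L$ be the image of $M$ under the relative velocities $(U_a,U_b)$. The cone $\D$ is the preimage of a hypersurface $\D'\subset L$. Its elements have the form $w\otimes m$, where $w\in\K^2$ and $m$ lies in the two-dimensional space $\cP$ of forms vanishing at $P_a$ and $P_b$. The plane $m$ varies, because it contains $P_y$. Let $m_c,m_d,m_e\in\cP$ vanish at $P_c,P_d,P_e$ respectively, and put $H_c=\cl(F-y+ac+bc)$.

If $\D'$ is linear, then $\D'=w\otimes\cP$ for a fixed $w$. So $U_a-\rho U_b=\ell\,\nu$ on $M$, where $\rho\ne0$, $\ell$ defines $\D$, and $\nu\in W^*$ is fixed. If $\nu(P_c)=\nu(P_d)=0$, then $\{a,b,c,d\}$ has Type III in $F-y$. So we may assume that $\nu(P_c)\ne0$, and then $M(H_c)$ has image $w\otimes m_c$.

If $\D'$ is not linear, it spans $L$. It is then the determinantal quadric in $\K^2\otimes\cP$, or a smooth conic on it. The image of $M(H_c)$ is accordingly $\K^2\otimes m_c$ or $w_c\otimes m_c$. In the conic case the points $w_c,w_d,w_e$ are distinct, so we may assume that neither coordinate of $w_c$ is zero.

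In all cases the relative velocities of $a$ and $b$ in $H_c$ are nonzero multiples of $m_c$. In the excluded case of Type II, the plane $m_c$ would be spanned by pins. Then $c$ would be a pin and $s_{ac}=0$ on $M$, which is false. Thus $N$ has Type II in $H_c$, a contradiction.

Hence (a) holds. As $S$ is irreducible, $N$ contains no triangle. If $y$ were in a body, Lemma~\ref{lem:drop} would put three vertices of $N$ in one body. So $y$ has degree five and its edges are bridges. Not all of $M$ is affine on $N$, since otherwise $c\le1$. This identifies $\D$, and Lemma~\ref{lem:block} bounds the number of common neighbours. The quadric $S$ varies on $\D$ because it contains $P_y$. This proves (i) and (ii).

For (iii), put $H=F-y$ and $H^+=\cl(H+E_T)$. By (\ref{eq:Z}), $\ell$ is a linear function of the strains on $E_T$. So $N$ is affine in $H^+$. We must show that it is a clique there. If it is not, then by induction it has a set $B$ of four common neighbours in $H^+$.

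Take a lifting $f$ of $H^+$ with $\sum_{j\in N}\alpha_jf_j\ne0$, by Lemma~\ref{lem:lift}. Put
\[ P_v^t=P_v+f_v\,t, \]
where $t$ is a vector of four new indeterminates. The pins are unchanged and the free positions are again generic. So everything proved about $H$, $N$ and $T$ holds for $P^t$.

Each body of $H^+$ has undergone a linear map which fixes its pins. By Lemma~\ref{lem:simp}, the stresses of $H^+$ are unchanged. Hence the space
\[ \Sigma=\{(s_e(u))_{e\in E(H^+)}:u\in M(H)\} \]
does not depend on $t$. Neither does $\Z$: for Types I and II the set $T$ lies in a body, and for Type III the equation involves no positions. The proper subvariety $\Z\cap\Sigma$ of $\Sigma$ contains only finitely many hyperplanes. One of them is the image $\Sigma_0$ of $\D$, which is therefore independent of $t$.

For $b\in B$, the functional $\sum_j\alpha_j^ts_{bj}=(\sum_j\alpha_j^tU_j)(P_b^t)$ vanishes on $\Sigma_0$. The five vectors $(P_j,f_j)$ are independent, so the vectors $\alpha^t$ span $\K^5$ as $t$ varies. Thus each $s_{bj}$ vanishes on $\D$, and each $bj$ is an edge of $F$. So $N$ has four common neighbours in $F-y$, contrary to (i).
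\end{proof}

We can often exchange $y$ for a vertex attached to $T$.

\begin{lemma}\label{lem:exch}
In Lemma~\ref{lem:small}, suppose that $T$ has Type I, or that it has Type II and its two relative velocities have a constant ratio on $\D$. Add to $F-y$ a new free vertex $x$ joined to $T$, and let $F'$ be the closure. Then $F'-x=F-y$, $\delta(x)=5$, and the motions of $F'$ restrict into $\D$. If $N\ne T$, then $N$ has Type I in $F'$.
\end{lemma}
\begin{proof}
For Type I, the vertex $x$ imposes $(\sum_{j\in T}\alpha_jU_j)(P_x)=0$ and $S(P_x)=0$, where $\alpha$ and $S$ now belong to $T$. For Type II it imposes $(U_a-\rho U_b)(P_x)=0$ and $U_a(P_x)=0$, in relative velocities. By (\ref{eq:Z}), the first equation is equivalent to $\ell=0$. By (ii) and (iii), the second defines a hyperplane of $\D$ which varies with $P_x$. These hyperplanes span $\D$, so any edge of $F'-x$ is an edge of $F$. This proves the first assertions.

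Now $N$ is affine and is not a clique in $F'$. If it has four common neighbours, then $x$ is one of them and $N$ induces no edge. Since $\delta(x)=5$, Lemma~\ref{lem:drop} shows that $x$ lies in no body and has degree five. Hence $N=T$.
\end{proof}

\subsection{Counting}
Put $\Delta=\sum_{v\in V}(6-\delta(v))$. In each case below we obtain a contradiction by bounding $\Delta$ from both sides. If $n\le2$ then all drops are at most four, so $V\subseteq T$. The lower bounds proved below for the drops in $T$ then leave no motion for Types I and II, and at most a one-dimensional space for Type III. So we assume $n\ge3$ when counting.

Write $\dim M(F)=\tau+\sigma$, where $\tau$ is the dimension of the space of motions with zero strain on all pairs in $V$. Choose a maximal independent set of edges, which we call a \emph{base}. Let it have $k_a$ edges at the pin $a$. Put $k=\sum k_a$ and $\varepsilon=\sum\max(k_a-3,0)$.

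\begin{lemma}\label{lem:count}
We have $\Delta\ge k+2(\tau+\sigma)$ and $\Delta\ge6+\tau+2\sigma+\varepsilon$. If $T$ has no pins, then $\Delta\ge7+2\sigma+\varepsilon$.
\end{lemma}
\begin{proof}
The degree of $v$ in the base is at least $\delta(v)$, and the degrees of the free vertices sum to $2(3n-\tau-\sigma)-k$. This gives the first bound. The edges at a pin impose at most three conditions on the rigid motions of $V$. So $k-\varepsilon+\tau\ge6$, which gives the second.

The third follows unless $\tau=0$ and $k-\varepsilon=6$. This cannot occur in the first run, where $\tau=6$. If it occurs in the second, the six conditions are independent. At most one pin has $k_a\ge3$, because two pins impose at most five conditions. Make that pin free, and delete the base edges at all other pins. Every motion of the resulting graph differs by a rigid motion from a motion of $F$. So the strains on $V$ are unchanged, and $T$ is an obstruction in its closure. A generic linear map makes all its positions generic. This contradicts the first run.
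\end{proof}

\subsection{Type I}
The next two lemmas hold for every Type I obstruction of size $n$.

\begin{lemma}\label{lem:seven}
A free vertex $j\notin T$ on the large side of a block has $\delta(j)\ge7$.
\end{lemma}
\begin{proof}
Let the block have sides $N$ and $B$, and suppose that $\delta(j)\le6$. The four edges from $j$ to $B$ are independent modulo $F-j$, since $B$ is not a clique. Extend them to $\delta(j)$ independent edges, with further ends $v$ and $v'$ if needed. These ends are outside the block.

On $M=M(F-j)$, the remaining $K_{4,4}$ defines $A$ as in Lemma~\ref{lem:block}, and $S$ lies in the pencil of quadrics through its eight points. The equations of $M_z$ are
\[ S(z)=0,\qquad \tU_v(z)=0,\qquad \tU_{v'}(z)=0, \]
as far as $v,v'$ exist. For generic $u\in\D$, the quadric $S$ is smooth and misses $P_v$ and $P_{v'}$. So $\tU_v$ and $\tU_{v'}$ are nonzero by (\ref{eq:tilde}). As $\Z$ is linear, (\ref{eq:Z}) puts $\D$ in a hyperplane. By (\ref{eq:fibre}) the fibre has dimension at least $7-\delta(j)$. This forces $\delta(j)=6$, the fibre to be a curve, and $\D$ to be a hyperplane $\ell=0$.

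If $\tU_v$ and $\tU_{v'}$ were independent, their common line would lie on $S$. Then $\det S$ would be a square in the function field of $\D$. But $S$ maps $\D$ linearly onto a generic pencil, whose determinant has four distinct roots. So $\tU_v$ and $\tU_{v'}$ are parallel on $\D$. Their direction varies, since they vanish at $P_j$. Hence $\tU_v=\rho\tU_{v'}$ on $\D$ for a constant $\rho\ne0$. On $M$ we have $\tU_v-\rho\tU_{v'}=\ell\,\nu$, where $\nu\ne0$ because $M_z$ has codimension three.

On $\D$, the form $\tU_v$ determines $S(P_v)$ and $S(P_{v'})$, and hence $S$. So the two independent equations of $M_z$ in $\D$ are functions of $\tU_v$. They have a solution with $\tU_v\ne0$, so $\tU_v$ has rank at least three on $\D$.

Choose $a\in N-j$ with $\nu(P_a)\ne0$. By (\ref{eq:tilde}), the motions of $H=\cl(F-j+va+v'a)$ are those in $\D$ with $\tU_v(P_a)=0$. Here $\tU_v$ has rank at least two. So there are $d,e\in N-j$ for which $s_{vd}=\rho s_{v'd}$ and $s_{ve}=\rho s_{v'e}$ are independent on $M(H)$. By induction this is the excluded case of Type III, so $v,v'$ are pins and $\rho$ is real.

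Then $A(\cdot,P_v-\rho P_{v'})=0$ on $\D$, so the real point $P_v-\rho P_{v'}$ lies on every quadric of the pencil. The eight points are generic apart from at most two pins, so it must be one of those pins. This gives three collinear pins, a contradiction.
\end{proof}

\begin{lemma}\label{lem:T1}
Every free $j\in T$ has $\delta(j)\ge5$.
\end{lemma}
\begin{proof}
On $M(F-j)$ define $A$ by the velocities on $T-j=\{a,b,c,d\}$. Motions of $F$ satisfy $S(P_j)=0$, and $\tU_y(P_j)=0$ for every neighbour $y$ of $j$. If $\delta(j)\le3$, all motions extend, so $S=0$ and $T$ is a clique.

Let $\delta(j)=4$, and let $N$ be the chosen set of neighbours. For generic $u\in M(F-j)$, the fibre is a surface on which $S$ and all $\tU_y$, $y\in N$, vanish. If it is not a plane, then $\tU_y=0$ for $y\in N$. By (\ref{eq:tilde}) and Lemma~\ref{lem:block}, $T$ then has four common neighbours.

So the fibre is a plane $m=0$ and $S=mm'$. This plane varies with $u$ and contains at most two vertices of $F-j$. Each of $a,b,c,d$ lies on $m$ or $m'$, so $m'$ is nonzero at one or two of them.

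If $m'$ is nonzero at $a$ and $b$, then $ab$ and $cd$ are edges. The four other strains form singular matrices with generically nonzero entries, in a linear space of dimension at least two. This is Type III in $F-j$, possibly after transposing.

So $m'$ is nonzero only at $a$, and $bcd$ is a triangle. Relative to it we may write $A(x,\cdot)=m'(x)m$. Since $\tU_y=U_y+m(P_y)m'$ is a multiple of $m$, evaluation at $P_y$ gives
\[ U_y=m'(P_y)m-m(P_y)m' \]
whenever $y\in N$ and $m(P_y)\ne0$. This formula also holds for $y=a$, and therefore for at least three vertices of $N$. It describes a rigid motion, so these form a triangle $C$.

We may assume that $m$ is nonzero at $b$ and $c$. Their velocities relative to $C$ are $m(P_b)m'$ and $m(P_c)m'$. So $\{b,c\}\cup C$ has Type II in $F-j$, unless $b,c$ are pins and $C$ turns about a pin line. In that case the plane $m'$ is spanned by pins, so $d$ is a pin. The axis $m\cap m'$ is then the fixed pin line. Since $m$ also contains $P_a$, it is constant, a contradiction.
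\end{proof}

Among the Type I obstructions of size $n$, choose $(F,T)$ with as many blocks as possible. Subject to this, maximize the number $\mu\le3$ of common neighbours of $T$. Let $t$ be the number of free vertices in $T$. If $t\ge4$ then $\sigma\ge1$, so Lemma~\ref{lem:count} gives
\begin{equation}\label{eq:lower}
\Delta\ge4+t+\varepsilon.
\end{equation}
Let $X$ be the set of free $y\notin T$ with $\delta(y)=5$ and $N(y)\ne T$. We call the sets $N(y)$, $y\in X$, \emph{clusters}. By Lemma~\ref{lem:seven}, a block containing $y\in X$ must have $N(y)$ as its large side.

\begin{claim}
Every cluster has exactly four common neighbours.
\end{claim}
\begin{proof}
By Lemma~\ref{lem:small}(i) it has at most four. If $N(y)$ has fewer, then $y$ is in no block. The graph $F'$ of Lemma~\ref{lem:exch} therefore contains all blocks of $F$. In $F'$, the set $T$ is affine, is not a clique, and has $\mu+1$ common neighbours. If $\mu\le2$, then $(F',T)$ contradicts our choice. If $\mu=3$, then $F'$ has a new block and $(F',N(y))$ contradicts our choice.
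\end{proof}

\begin{claim}\label{cl:meet}
Two clusters share at most two vertices. A cluster shares at most three vertices with $T$.
\end{claim}
\begin{proof}
Suppose that $N(y)$ and another cluster share three vertices. The quadrics of their blocks cut the same conic on the plane of these vertices. The second quadric does not depend on $P_y$, while the first runs through a pencil as $P_y$ varies. So some member of the pencil contains the plane. This is impossible, since the other five of its eight defining points are not coplanar.

If a cluster shares four vertices with $T$, the two sets have the same form $A$. The fifth vertex of $T$ lies on the quadric of the block, so it belongs to the small side. Its velocity is then given by both $A$ and $-A^{\mathsf T}$, which makes the quadric singular.
\end{proof}

\begin{claim}\label{cl:heavy}
No free $j\in T$ with $\delta(j)=5$ lies in a cluster.
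\end{claim}
\begin{proof}
Suppose that $j$ lies in the cluster $N$. A body contains at most one common neighbour of $N$. By Lemma~\ref{lem:drop}, $j$ is in no body and has degree five.

Every $y\in X$ is adjacent to $j$. Otherwise apply Lemma~\ref{lem:exch} to $y$. The graph $F'$ contains the block of $N$, and $j$ lies outside its obstruction $N(y)$. Also $r(F')=r(F)$ and $r(F'-j)\ge r(F-j)-5+4$. So $j$ has drop at most six in $F'$, contrary to Lemma~\ref{lem:seven}.

Thus all free vertices outside $T$ of drop five are among the five neighbours of $j$. The set $N\setminus T$ has at least two elements, and its free vertices have drop at least seven. If it has two free vertices, then $\Delta\le5+t-2$. Otherwise it has one free vertex and one pin, and $\Delta\le4+t$. Equality here requires all four common neighbours of $N$ to be in $X$, and then $\varepsilon\ge1$. Both cases contradict (\ref{eq:lower}).
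\end{proof}

We finish by redistributing $\Delta$. Give each free vertex the weight $6-\delta(v)$, and let each $y\in X$ pass $1/5$ to each of its neighbours.

Call a free vertex $j$ \emph{bad} if $\delta(j)=7$ and it has at least six neighbours in $X$. A bad vertex is in no body and has degree seven. It is adjacent to all four common neighbours of each cluster containing it. So it lies in exactly two clusters, each with three common neighbours in $X$, and its seventh neighbour $v$ is a common neighbour of both. Let $j$ pass $1/5$ to $v$.

Such a vertex $v$ can absorb what it receives, if it is free. By Claim~\ref{cl:meet} it has eight neighbours in the two clusters, and any body contains at most two of them. Suppose that it receives weight along $i$ edges, all of which are bridges. According as it lies in no bodies, in one or two, or in more, Lemma~\ref{lem:drop} gives
\[ \delta(v)\ge\max(8,i),\qquad \delta(v)\ge\max(9,i+3),\qquad\text{or}\qquad\delta(v)\ge i+7. \]
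In each case $\delta(v)\ge6+i/5$.

Any other free vertex $j$ receives weight only from $X$, along at most $\delta(j)$ bridges. If $\delta(j)\ge7$, its final weight is at most zero. By Lemma~\ref{lem:seven}, a free vertex outside $T$ with smaller drop receives nothing. A vertex of $T$ with drop six has at most five neighbours in $X$, because otherwise its six neighbours would be partitioned into sets of four. Using Lemma~\ref{lem:T1} and Claim~\ref{cl:heavy}, every free vertex of $T$ ends with weight at most one. The only other free vertices with positive weight are common neighbours of $T$. Hence
\begin{equation}\label{eq:upper}
\Delta\le3+t+p/5,
\end{equation}
where $p$ is the number of edges along which weight reaches a pin. These edges are bridges, so $k\ge p$.

If $p\le4$, this contradicts (\ref{eq:lower}). If $p\ge8$, it contradicts $\Delta\ge k+2$. Let $5\le p\le7$. If all $p$ edges meet the same pin, then $\varepsilon\ge2$ and (\ref{eq:lower}) again applies.

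Otherwise there are two different pins in blocks. Edges to pins are independent if there are at most three at each free vertex. If these pins lie in two blocks with one pin each, we can choose a base with $k\ge8$. If some block has two pins, we can choose a base containing its seven edges to these pins. Then either $k\ge8$, or $k=7$ and rotation about the two pins gives $\tau\ge1$, while $\sigma\ge1$. In every case $\Delta\ge10$, contrary to (\ref{eq:upper}). This excludes Type I. \qed

\subsection{Type II}
We first show that $\delta(y)\ge6$ for every free $y\notin T$. Otherwise, by Lemma~\ref{lem:small}, the relative velocities $(U_a,U_b)$ map $\D$ onto a linear space of dependent pairs, of dimension at least two. Either their ratio is constant or their common direction is constant. In the first case, Lemma~\ref{lem:exch} gives a Type I obstruction of size $n$.

In the second case, take a generic real configuration of $F-y$ with unit position vectors, and identify $U_v$ with $\langle\dot P_v,\cdot\rangle$. The space $\D$ is tangent to the manifold on which the inner products along edges, and the ratios of the coefficients $\alpha_j$ of $N(y)$, are constant. On this manifold, and relative to the triangle, $a$ and $b$ move independently along two curves $\gamma$ and $\gamma'$. Since $\langle\gamma,\gamma'\rangle$ is constant, the mixed derivative gives $\langle\dot\gamma,\dot\gamma'\rangle=0$. But these tangents are real, nonzero and parallel, a contradiction.

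Next, $\delta(a)\ge4$ if $a$ is free. Otherwise every motion of $F-a$ extends, and the relative velocity $U_b$ vanishes at the generic point $P_a$. This makes it zero. The same holds for $b$.

\begin{lemma}
If $c$ is free then $\delta(c)\ge5$, and similarly for $d$ and $e$.
\end{lemma}
\begin{proof}
Suppose that $\delta(c)\le4$, and choose the set $N$ to contain $d,e$. No $v\in N$ is adjacent to both $d$ and $e$, since otherwise $\{a,b,v,d,e\}$ has Type II in $F-c$. If $\delta(c)=2$, we can rotate $c$ alone about $de$. The relative velocities of $a,b$ are then the planes $dea$ and $deb$, which are different. So $\delta(c)\in\{3,4\}$, and a generic $u\in M(F-c)$ extends along a fibre.

Give $W\oplus W^*$ the symmetric form for which the vectors $\xi_v=(P_v,U_v)$ are isotropic and have products $s_{vw}$. The ratio $\rho$ in $U_a=\rho U_b$ is determined by the strains between $\{a,b\}$ and $\{d,e\}$, so it depends only on $u$. The vector $\xi=\xi_a-\rho\xi_b$ is isotropic. It is orthogonal to $\xi_d$, to $\xi_e$, and to every $\xi_c$ over the fibre. These vectors $\xi_c$ fill a component of the isotropic cone in $\xi(N)^\perp$.

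Suppose that the form has rank at least three on $\xi(N)^\perp$. This is automatic if $|N|=3$, since $N$ is not a triangle. Then the cone is irreducible and spans $\xi(N)^\perp$, so $\xi\in\operatorname{span}\xi(N)$. This span then contains the totally isotropic $3$-space generated by $\xi,\xi_d,\xi_e$. For $|N|=3$ this makes $N$ a triangle. For $|N|=4$ it gives rank at most two on the span, and hence on its complement. Both are contradictions.

So $N=\{d,e,v,v'\}$ and $q_u$ is a product of two linear forms with disjoint supports. Up to symmetry, these supports are $\{v,v'\}$ and either $\{d,e\}$ or $\{e\}$. The strains on $N$ have rank at least two on $M(F-c)$, since $c$ imposes one condition on them and $N$ is not a clique. Thus the first possibility is Type III in $F-c$.

In the second, $dvv'$ is a triangle. Relative to it we have $U_c=0$ and $U_e=m$, where $m$ is the plane $cde$. The vectors over the fibre are $(z,0)$ with $m(z)=0$. Orthogonality to these makes the second component of $\xi$ a multiple of $m$. Orthogonality to $\xi_e$ then gives $m(P_a-\rho P_b)=0$. So $\alpha_a:\alpha_b=1:-\rho$, and $T$ is affine. As $T$ induces an edge, it has Type I by Lemma~\ref{lem:block}, a contradiction.
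\end{proof}

It follows that $\Delta\le2+2+1+1+1=7$, and that $\Delta\le6$ if $T$ has a pin. Lemma~\ref{lem:count} gives $\Delta\ge9$ if $T$ has no pins, and $\Delta\ge7$ in any case. This excludes Type II. \qed

\subsection{Type III}
Suppose that a free $y\notin T$ has $\delta(y)\le5$. The strains on $E_T$ have rank at most two on $\D$. By Lemma~\ref{lem:small}(iii), the nontrivial equation $S(P_y)=0$ is a condition on these strains. So they have rank at most one on $M(F)$, a contradiction.

Suppose that $d$ is free and $\delta(d)\le2$. The ratio $\rho=s_{ae}/s_{be}$ does not depend on $P_d$. Moving $d$ alone shows that $P_a-\rho P_b$ is in the span of $P_d$ and the neighbours of $d$. Since $P_d$ is generic, it is in the span of the neighbours. These neighbours and $a,b$ must therefore be four coplanar pins. Then $\rho$ is real and $e$ is free, so $de$ is not an edge. This is the excluded case. Hence $d$ and $e$ have drop at least three if they are free.

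Suppose that $a$ is free and $\delta(a)\le3$. In $\cl(F+bd)$, the edge $ad$ is not a bridge and $a$ has drop at most three. By Lemma~\ref{lem:drop}, $\delta(a)=3$ and all neighbours of $a$, including $d$, lie in one body there. The same holds in $\cl(F+be)$. The motion spaces of these two graphs span $M(F)$, so the three chosen neighbours of $a$ form a triangle $N$ in $F$.

Relative to $N$ we have $U_d=s_{bd}\,m$ and $U_e=s_{be}\,m'$, where $m,m'$ do not depend on $P_a$. Since $m(P_a)=\rho=m'(P_a)$, we have $m=m'$. This form is nonzero and vanishes at $P_d$ and $P_e$. For $v\in N-b$,
\[ s_{vd}=m(P_v)s_{bd},\qquad s_{ve}=m(P_v)s_{be}. \]
By induction on $F-a$, either $m(P_v)=0$, or $v,b$ are pins and $m(P_v)$ is real.

If $b$ is free, the vertices of $(N-b)\cup\{d,e\}$ are coplanar and so are pins. Then $N$ turns about a pin line, and $s_{ad},s_{ae}$ are dependent. If $b$ is a pin, then $d,e$ are free and $m$ takes real values on $N$, where $m(P_b)=1$ if $b\in N$. These values and $m(P_d)=0$ determine $m$, which therefore cannot vanish at the generic point $P_e$. Hence $a$ and $b$ have drop at least four if they are free.

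It follows that $\Delta$ is at most $10$, $8$ or $6$ according as $T$ has no pins, one pin or more. In these cases we have $\sigma\ge2$, $\sigma\ge1$ and $\sigma\ge0$ respectively, and always $\tau+\sigma\ge2$. Lemma~\ref{lem:count} gives $\Delta\ge11$, $9$ and $8$. This excludes Type III, and completes the proofs of Theorems~\ref{thm:main} and \ref{thm:obs}. \qed

\section{Further remarks and open problems}
Theorem~\ref{thm:main} is projectively invariant, so it allows any mixture of finite pins and fixed planes. It also holds on the sphere, by the transfer in \cite[Section 2]{E}. Parallel planes give the same pin and may be identified before it is applied. The same is true of coincident pins.

We have not treated collinear pins, which correspond to three or more pairwise non-parallel planes with a common direction. They do change the rank. We do not know whether the rank depends only on which triples of pins are collinear.

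Eftekhari et al.\ also consider hyperplanes which may translate while keeping their normals \cite[Sections 3 and 4.2]{E}. Our theorem does not settle this problem in $\R^3$. Our proof uses (\ref{eq:dress}) through the comparison with generic pins, and translating planes would need a rank formula of their own.

Finally, the proof uses dimension three in two ways: an independent graph has a vertex of degree at most five, and nine points determine a quadric. It is natural to ask whether pins in $\R^4$, no four of which are coplanar, always give the generic rank.

\end{document}
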